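\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\CY}{CY}

\title[Torus-invariant potentials on Calabi--Yau hypersurfaces]{Torus-invariant potentials and the Ricci-flat metric on Calabi--Yau hypersurfaces}
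\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ricci-flat metric on a Fermat Calabi--Yau hypersurface of dimension at least two has no potential depending only on the absolute values of the coordinates, even locally. This disproves the extrinsic symmetry hypothesis of Mirjani\'c and Mishra. The same holds for every smooth member of the Dwork pencil and for a general Calabi--Yau hypersurface in projective space. In particular, torus-invariant approximations to these metrics have an error bounded away from zero.

The proof uses monomial valuations on the complexified fibers of the amoeba map to separate variables in the Monge--Amp\`ere equation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X=\{F=0\}\subset\PP^{n+1}$ be a smooth hypersurface of degree $m=n+2$. By Yau's theorem \cite{Yau}, there is a function $\varphi_{\CY}$ on $X$, unique up to a constant, such that $\omega_{\FS}+dd^c\varphi_{\CY}$ is a Ricci-flat K\"ahler form. For $n\ge2$ no formula for $\varphi_{\CY}$ is known, and much of what we know about it comes from numerical work such as \cite{Don}, \cite{HN}. These computations become far cheaper in the presence of symmetry, but the automorphisms of $X$ preserving the polarization form a finite group.

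One may hope that the potential is more symmetric than the manifold. For the Fermat polynomial $F=z_0^m+\dots+z_{n+1}^m$, the density of $\omega_{\FS}^n$ with respect to the Calabi--Yau volume form is a constant multiple of
$$\frac{\lVert\nabla F\rVert^2}{\lVert z\rVert^{2m-2}}=m^2\,\frac{\sum_a|z_a|^{2m-2}}{\big(\sum_a|z_a|^2\big)^{m-1}}.$$
This function is invariant under the compact torus of $\PP^{n+1}$, although the torus does not preserve $X$. On the basis of numerical experiments, Mirjani\'c and Mishra \cite{MM} proposed that $\varphi_{\CY}$ inherits such \emph{extrinsic symmetries}, so that on a Fermat hypersurface it would be a function of $|z_0|,\dots,|z_{n+1}|$ alone. They used this to obtain accurate closed-form approximations. If it were true, the equation for the Ricci-flat metric would reduce from $2n$ real variables to $n+1$.

There is also theoretical evidence in this direction. Stenzel's Ricci-flat metric on the affine quadric \cite{Ste} has a potential of this kind. Yang Li \cite{Li} showed that, as the Dwork pencil approaches its large complex structure limit, the rescaled Calabi--Yau potentials are approximated by torus-invariant ones. In the non-archimedean limit the symmetry is exact, by the results of Pille-Schneider \cite{PS} and Hultgren--Jonsson--Mazzon--McCleerey \cite{HJMM}. On the negative side, the theorems of Smyth \cite{Smy}, Chern \cite{Che} and Hulin \cite{Hul} show that the Ricci-flat metric is not induced by a Fubini--Study metric. They do not apply to the infinite-dimensional family of torus-invariant potentials.

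The purpose of this paper is to show that the symmetry fails. Write $\T\subset\PP^{n+1}$ for the open torus and $\Log(z)=(\log|z_a/z_0|^2)_{1\le a\le n+1}$. We say that a K\"ahler form on $X$ is \emph{toric} on an open set $U\subset X\cap\T$ if it has a smooth potential on $U$ of the form $u\circ\Log$. No regularity or convexity is required of $u$. The form is \emph{nowhere toric} if there is no non-empty such $U$. Our main result is the following:

\begin{thmA}
Let $n\ge2$ and $m=n+2$. For $\psi\in\C$ with $\psi^m\neq1$, let
$$X_\psi=\{z_0^m+\dots+z_{n+1}^m-m\psi\,z_0\cdots z_{n+1}=0\}\subset\PP^{n+1}.$$
Then every Ricci-flat K\"ahler form on $X_\psi$ is nowhere toric. In particular, on the Fermat hypersurface $X_0$, the potential $\varphi_{\CY}$ is not a function of the absolute values of the coordinates on any non-empty open set.
\end{thmA}

The assumption $n\ge 2$ is needed, since on a smooth plane cubic $\Log$ is a local diffeomorphism at a general point. The theorem implies that the volume-form error of a torus-invariant ansatz is bounded below by a positive constant, however many parameters the ansatz has (corollary \ref{cor floor}).

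For other hypersurfaces we obtain an obstruction which only involves the gradient of $F$ at finitely many points. For $k\ne l$, let $\ell_{kl}$ be the coordinate line on which all coordinates except $z_k,z_l$ vanish. An \emph{edge point} of $X$ is a point where $X$ meets some $\ell_{kl}$ transversally and $z_kz_l\neq0$. Two edge points are \emph{opposite} if they lie on disjoint coordinate lines. We say that $X$ is \emph{edge-transverse} if every coordinate line contains an edge point.

\begin{thmB}
Let $n\ge2$, and let $X=\{F=0\}\subset\PP^{n+1}$ be a smooth edge-transverse hypersurface of degree $m=n+2$. Assume that the vectors
$$\kappa(P,Q)=\big(\partial_aF(P)\,\overline{\partial_aF(Q)}\big)_{0\le a\le n+1}$$
span $\C^m$ as $(P,Q)$ ranges over the pairs of opposite edge points. Then every Ricci-flat K\"ahler form on $X$ is nowhere toric.

These assumptions hold for a dense open set of polynomials $F$, of full measure. When they hold for $F$, they hold for every smooth fiber of the family $\{z_0\cdots z_{n+1}+tF=0\}$.
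\end{thmB}

For the hypersurfaces of theorem A all the vectors $\kappa(P,Q)$ vanish, so a finer argument is needed. We do not treat the special hypersurfaces covered by neither theorem. Both proofs rest on the following separation of variables. We view $u$ as a function on $N_\R=\R^m/\R(1,\dots,1)$, whose dual is $M_\R=\{y\in\R^m : \sum_ay_a=0\}$.

\begin{thmC}
Let $n\ge2$, and let $X\subset\PP^{n+1}$ be a smooth edge-transverse hypersurface of degree $n+2$. Suppose that $u\circ\Log$ is a potential for a Ricci-flat K\"ahler form on $X$, near a point where $\Log_{|X}$ is a submersion. Then the cofactor matrix of the Hessian of $u$, viewed as a quadratic form on $M_\R$, is the restriction of a diagonal form on $\R^m$. Where the Hessian is invertible, the Legendre transform of $u$ is locally of the form
$$u^*(y)=\chi_0(y_0)+\dots+\chi_{n+1}(y_{n+1}).$$
\end{thmC}

The idea is the following. The fibers of $\Log_{|X}$ have dimension $n-1\ge1$, and the Hessian of $u$ is constant along them. On each fiber, the Monge--Amp\`ere equation is therefore a linear relation between explicit algebraic functions. Such a relation extends to the complexified fiber, and can be tested at infinity using a valuation. This yields theorems B and C. For the Fermat hypersurface, what is left is a functional equation in $m$ functions of one variable, which we show has no solution.

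\medskip\noindent\textbf{Notation and conventions.} Throughout, $n\ge2$, $m=n+2$, and indices run over $\{0,\dots,n+1\}$ unless stated otherwise. We write $(e_a)$ for the standard basis of $\R^m$, $dd^c=\sqrt{-1}\,\partial\bar\partial$, and
$$\pi(z)=z_0\cdots z_{n+1},\qquad \gamma_a(z)=z_a\,\partial_aF(z).$$
A bar over a polynomial denotes conjugation of its coefficients. The letter $C$ stands for a non-zero constant, which may change from line to line.

\medskip\noindent\textbf{Organization of the paper.} In section \ref{sec toric} we write down the equation satisfied by a toric potential and construct the valuations. Theorems C and B are proved in section \ref{sec sep}. Section \ref{sec fe} deals with the functional equation, and can be read independently. In section \ref{sec Fermat} we prove theorem A and derive two consequences.

\section{Toric potentials on hypersurfaces}\label{sec toric}

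In this section, $X=\{F=0\}$ is a smooth edge-transverse hypersurface of degree $m$.

\subsection{Monomial valuations}\label{sec val}
Let $\bar X=\{\bar F(w)=0\}$ be the conjugate hypersurface, and let $\cK$ be the function field of $X\times\bar X$. We identify $X$ with the totally real submanifold $\{w=\bar z\}$. Set
$$s_a=z_aw_a,$$
so that $s_a/s_0$ restricts to $|z_a/z_0|^2$ on $X$. We denote by $\cS$ the algebraic closure of $\C(s_1/s_0,\dots,s_{n+1}/s_0)$ in $\cK$. Thus $\cS$ consists of the rational functions which are locally constant on the complexified fibers of $\Log$.

Let $i,j,k,l$ be distinct, and let $P\in\ell_{kl}$ and $Q\in\ell_{ij}$ be edge points. Near $(P,\bar Q)$ we dehomogenize by setting $z_k=1$ and $w_i=1$. By transversality, the $z_a$ with $a\neq k,l$ and the $w_a$ with $a\ne i,j$ form a system of local coordinates on $X\times\bar X$ at $(P,\bar Q)$. We give them the weights
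\begin{equation}\label{weights}
\begin{gathered}
v(z_i)=v(z_j)=v(w_k)=v(w_l)=3,\\
v(z_a)=1,\quad v(w_a)=2\quad\text{for }a\notin\{i,j,k,l\}.
\end{gathered}
\end{equation}
For a holomorphic germ $G$, let $v(G)$ be the least weight of a monomial in its Taylor expansion. This defines a valuation $v=v_{P,Q}$ on $\cK$.

\begin{lem}\label{lem val}
The functions $s_a/s_0$, $a\ge1$, are algebraically independent, and $v_{P,Q}$ vanishes on $\cS\setminus\{0\}$. In particular, an element of $\cS$ with positive valuation is zero.
\end{lem}

\begin{proof}
The initial forms of $s_i,s_j,s_k,s_l$ are $z_i$, $\bar Q_jz_j$, $w_k$, $P_lw_l$, and the remaining $s_a$ are the monomials $z_aw_a$. These $m$ initial forms are algebraically independent and all have weight $3$. Hence $v(H(s))=3\deg H$ for every non-zero homogeneous polynomial $H$. This proves the independence, and shows that $v$ is trivial on the field generated by the $s_a/s_0$. It is then trivial on any algebraic extension of that field inside $\cK$.
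\end{proof}

It follows that the differentials of the $s_a/s_0$ are generically independent on $X\times\bar X$. Since $\{w=\bar z\}$ is maximally totally real, $\Log:X\cap\T\to N_\R$ is a submersion on a dense open subset.

\subsection{The Monge--Amp\`ere equation}
Let $\omega$ be a Ricci-flat K\"ahler form on $X$, and let $\Omega$ be a non-zero holomorphic $n$-form. As $X$ is compact, $\omega^n=C\,\Omega\wedge\bar\Omega$. By elliptic regularity, the local potentials of $\omega$ are real-analytic.

Assume that $\omega=dd^c(u\circ\Log)$ on a non-empty open set. Shrinking this set, we may assume that $\Log$ is a submersion on it. Composing with local sections, we see that $u$ is real-analytic. Let $u''$ be its Hessian in the coordinates $x_a=\log|z_a/z_0|^2$, $a\ge1$, and let $A$ be the cofactor matrix of $u''$. We view $A$ as a symmetric bilinear form on $M_\R$, written in the basis $(e_a-e_0)_{a\ge1}$, and extend it $\C$-bilinearly.

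By Euler's identity, the vector $\gamma=(\gamma_a)$ lies in $M_\R\otimes\C$ at the points of $X$. It represents the logarithmic Gauss map, see for instance \cite{Mik}.

\begin{lem}
On the open set considered, we have
\begin{equation}\label{MA}
A_{\Log z}\big(\gamma(z),\overline{\gamma(z)}\big)=C\,|\pi(z)|^2.
\end{equation}
\end{lem}

\begin{proof}
Both sides are homogeneous of bidegree $(m,m)$, so we may set $z_0=1$. In the coordinates $\zeta_a=\log z_a$, $a\ge1$, on the ambient torus, we have $dF=\sum\gamma_a\,d\zeta_a$ and $dd^c(u\circ\Log)=\sqrt{-1}\sum u_{ab}\,d\zeta_a\wedge d\bar\zeta_b$. Writing $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_{n+1}$, we get
$$\big(dd^c(u\circ\Log)\big)^n\wedge dF\wedge\overline{dF}=C\,A(\gamma,\bar\gamma)\,d\zeta\wedge d\bar\zeta.$$
On the other hand, $\Omega\wedge dF=C\pi\,d\zeta$ along $X$, by the residue formula. Comparing the two expressions gives \eqref{MA}.
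\end{proof}

\subsection{Linear relations along the fibers}
The coefficients in \eqref{MA} are only analytic germs. The next lemma allows us to treat them as elements of $\cS$. It is the usual linear disjointness of constants in differential algebra \cite{Kol}.

Fix $p\in X\cap\T$, and let $\cM\supset\cK$ be the field of meromorphic germs on $X\times\bar X$ at $(p,\bar p)$. It contains the germs at $p$ of real-analytic functions on $X$.

\begin{lem}\label{lem rel}
Let $G\in\cK^r$, and let $c\in\cM^r$ be a vector whose entries are real-analytic functions of $\Log$, with $\sum_\alpha c_\alpha G_\alpha=0$. Then $c$ is an $\cM$-linear combination of vectors $c'\in\cS^r$ such that $\sum_\alpha c'_\alpha G_\alpha=0$.
\end{lem}

\begin{proof}
Let $\cD$ be the space of $\C$-derivations of $\cK$ which kill all the $s_a/s_0$. Its common kernel in $\cK$ is $\cS$. The elements of $\cD$ are rational vector fields, so they act on $\cM$, and they kill $c$.

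Let $U\subset\cK^r$ be the $\cK$-span of $G$ and its iterated derivatives. Then $U$ is stable under $\cD$, and so is its annihilator $U^\perp$ for the standard bilinear pairing. Take the reduced echelon basis of $U^\perp$. A derivative of a basis vector lies in $U^\perp$ and has all its pivot entries equal to zero, so it vanishes. The basis therefore lies in $\cS^r$. Finally, differentiating the given relation shows that $c$ annihilates $U$, that is, $c\in U^\perp\otimes_\cK\cM$.
\end{proof}

Consequently, to prove that $c$ satisfies a homogeneous linear equation with coefficients in $\cS$, it is enough to prove it for all relations with entries in $\cS$.

\section{Separation of variables}\label{sec sep}

\subsection{The Legendre transform}

\begin{proof}[Proof of theorem C]
We first claim that
\begin{equation}\label{four}
A(e_k-e_l,\,e_i-e_j)=0\qquad\text{whenever }i,j,k,l\text{ are distinct.}
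\end{equation}
After division by $s_0\cdots s_{n+1}$, equation \eqref{MA} is a linear relation between elements of $\cK$, whose coefficients are the entries of $A$ and the constant $C$. By lemma \ref{lem rel}, it suffices to prove \eqref{four} for a symmetric form $A$ with entries in $\cS$ such that
$$A\big(\gamma(z),\bar\gamma(w)\big)=c\,s_0\cdots s_{n+1},\qquad c\in\cS.$$
Choose edge points $P\in\ell_{kl}$ and $Q\in\ell_{ij}$, and dehomogenize as in section \ref{sec val}. The right-hand side has positive valuation, as do the entries of $\gamma(z)-\gamma(P)$ and $\bar\gamma(w)-\overline{\gamma(Q)}$. Hence the element $A(\gamma(P),\overline{\gamma(Q)})$ of $\cS$ has positive valuation, and it vanishes by lemma \ref{lem val}. By transversality and Euler's identity, $\gamma(P)$ and $\gamma(Q)$ are non-zero multiples of $e_k-e_l$ and $e_i-e_j$. This proves \eqref{four}.

For distinct $i,j,k$, set $a_i=A(e_i-e_j,e_i-e_k)$. By \eqref{four} and symmetry, this does not depend on $j$ and $k$. Writing $e_i-e_j=(e_i-e_k)-(e_j-e_k)$ gives $A(e_i-e_j,e_i-e_j)=a_i+a_j$. Comparing on the basis $(e_j-e_0)$, we find that $A$ is the restriction to $M_\R$ of the diagonal form with coefficients $a_i$.

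Now assume that $u''$ is invertible. Then $y=du$ is a local coordinate with values in $M_\R$, and the Legendre transform $u^*(y)=\langle x,y\rangle-u(x)$ has Hessian $B=A/\det u''$. Thus $B$ is diagonal as well, say with coefficients $b_i$, and satisfies \eqref{four}. For distinct $i,j,k,l$, the symmetry of the third derivatives of $u^*$ gives
$$\partial_{e_k-e_l}b_i=\partial_{e_k-e_l}B(e_i-e_j,e_i-e_k)=\partial_{e_i-e_k}B(e_i-e_j,e_k-e_l)=0.$$
The vectors $e_k-e_l$ with $k,l\neq i$ span $\{y_i=0\}\subset M_\R$, so $b_i$ is locally a function of $y_i$ alone. Choose $\chi_i$ with $\chi_i''=b_i$. Then $u^*-\sum\chi_i(y_i)$ is affine, and can be absorbed into the $\chi_i$.
\end{proof}

With the notation of this proof, equation \eqref{MA} becomes
\begin{equation}\label{MAdiag}
\sum_i a_i(\Log z)\,|\gamma_i(z)|^2=C\,|\pi(z)|^2.
\end{equation}
Where $u''$ is invertible, we moreover have
\begin{equation}\label{Leg}
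a_i=\frac{b_i(y_i)}{\det B},\qquad \det B=\sum_i\prod_{j\ne i}b_j(y_j)\neq0,\qquad \Log z=\big(\chi_i'(y_i)\big)_i\in N_\R.
\end{equation}

\subsection{General hypersurfaces}

\begin{proof}[Proof of theorem B]
Suppose that a Ricci-flat form is toric somewhere, so that \eqref{MAdiag} holds. We claim that, for all opposite edge points $P,Q$,
\begin{equation}\label{first}
\sum_b a_b\,\frac{s_b}{s_0}\,\kappa_b(P,Q)=0.
\end{equation}
By lemma \ref{lem rel}, we may assume that the $a_b$ lie in $\cS$ and satisfy
$$\sum_b a_b\,\frac{s_b}{s_0}\,\partial_bF(z)\,\partial_b\bar F(w)=c\,s_1\cdots s_{n+1},\qquad c\in\cS.$$
As before, the left-hand side of \eqref{first} is then an element of $\cS$ on which $v_{P,Q}$ is positive, which proves the claim. If the $\kappa(P,Q)$ span $\C^m$, then \eqref{first} forces all the $a_b$ to vanish. This contradicts \eqref{MAdiag}.

We now show that the assumptions are generic. The polynomials having $m$ edge points on each coordinate line form a non-empty Zariski open set, which is connected. On this set, represent $P$ and $Q$ by unit vectors and consider
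$$\det\sum_{(P,Q)}\kappa(P,Q)\,\kappa(P,Q)^*.$$
This is a real-analytic function of $F$, and it is non-zero exactly when the $\kappa(P,Q)$ span. It is therefore enough to give one example.

Take $F=\sum z_a^m+\varepsilon G$, where $\varepsilon>0$ and $G$ is the sum of all monomials of degree $m$ involving exactly three variables. The edge points on $\ell_{kl}$ and $\ell_{ij}$ are given by $(z_k,z_l)=(1,\zeta)$ and $(z_i,z_j)=(1,\xi)$, with $\zeta^m=\xi^m=-1$. Setting $g(\zeta)=\zeta+\dots+\zeta^{m-2}$, we have
$$\lim_{\varepsilon\to0}\frac{\kappa(P,Q)}{m\varepsilon}=g(\zeta)\big(e_i+\bar\xi^{\,m-1}e_j\big)+\overline{g(\xi)}\big(e_k+\zeta^{m-1}e_l\big).$$
The sum of these limits over the $m$ values of $\xi$ is $m\,g(\zeta)e_i$. Since $g$ has degree $m-2$, this is non-zero for some $\zeta$. The limits thus span $\C^m$, and so do the $\kappa(P,Q)$ for small $\varepsilon$.

Finally, $\pi$ vanishes to order $m-2\ge2$ along each coordinate line. Replacing $F$ by $\pi+tF$ with $t\neq0$ therefore keeps the same edge points, and multiplies each $\kappa(P,Q)$ by $|t|^2$.
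\end{proof}

\section{A functional equation}\label{sec fe}

This section is devoted to the proof of the following:

\begin{prop}\label{prop fe}
Let $m\ge4$ and $d\ge3$ be integers, and let $C\ne0$. There are no positive real-analytic functions $h_0,\dots,h_{m-1}$ of one variable such that
\begin{equation}\label{FE}
\sum_i h_i(y_i)^{d-1}h_i'(y_i)=C\sum_i h_i(y_i)\prod_{j\ne i}h_j'(y_j)\neq0
\end{equation}
on a non-empty open subset of the hyperplane $\{\sum y_i=0\}$.
\end{prop}

We assume that a solution exists, and shrink the open set whenever convenient. Write $p_i=h_i^{d-1}h_i'=(h_i^d)'/d$.

\subsection{Reduction to two variables}
As the right-hand side of \eqref{FE} is non-zero, at most one of the $h_i$ is constant. Suppose that $h_0$ is constant. Then $\sum_{i\ge1}p_i=Ch_0\prod_{i\ge1}h_i'$, and $y_1,\dots,y_{m-1}$ are independent variables. Differentiating in $y_1$ and $y_2$ gives $h_1''h_2''=0$, so that $h_1'$, say, is constant. Then $p_1$ is constant, hence so is $h_1$, a contradiction.

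We may thus assume that no $h_i'$ vanishes. With $r_i=h_i/h_i'$, the equation reads
\begin{equation}\label{PER}
\sum_ip_i=ER,\qquad E=C\prod_ih_i',\qquad R=\sum_ir_i\ne0.
\end{equation}
Given two indices $i\ne j$, write $f=h_i$, $g=h_j$, $x=y_i$, $y=y_j$ and $t=x+y$. We restrict to a plane on which $x$ and $y$ vary freely, a third variable compensates, and the others are fixed. Any function of the variables other than $y_i,y_j$ then becomes a function of $t$, and is killed by
$$D=\partial_x-\partial_y.$$
We will repeatedly use the following observation. If $\Pi$ is a polynomial and $\Pi(D)$ kills $p_i(x)+p_j(y)$, then $\Pi(\partial)p_i$ and $\Pi(-\partial)p_j$ are constant, since they depend on different variables and add up to zero.

\begin{lem}\label{lem L}
For any $i\neq j$, the function $L_{ij}=f''(x)/f'(x)-g''(y)/g'(y)$ is not identically zero.
\end{lem}

\begin{proof}
Otherwise both terms equal a constant $\lambda$. Then $E$ is a function of $t$, and \eqref{PER} takes the form $p_i+p_j=\alpha(t)+E(t)(r_i+r_j)$.

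If $\lambda=0$, then $f$ and $g$ are affine and $r_i+r_j$ is a function of $t$. Hence $(f^d)''$ is constant, which is false as $d\ge3$.

If $\lambda\neq0$, then $f=c_0+c_1e^{\lambda x}$ with $c_1\neq0$, and $r_i+r_j$ is a linear combination of $1$, $e^{-\lambda x}$ and $e^{-\lambda y}$. So $D(D^2-\lambda^2)$ kills $p_i+p_j$. This is impossible, because $e^{d\lambda x}$ appears in $p_i$ with a non-zero coefficient.
\end{proof}

Fix distinct indices $i,j,k,l$. By the lemma, we may assume that $L_{ij}$ and $L_{kl}$ do not vanish. Differentiating \eqref{PER} along $e_k-e_l$ gives
$$p_k'-p_l'=E\,(L_{kl}R+r_k'-r_l').$$
Dividing by $CL_{kl}\prod_{a\ne i,j}h_a'$, we obtain an identity
\begin{equation}\label{II}
fg'+f'g+\eta(t)f'g'=\theta(t).
\end{equation}
Substituting it back into \eqref{PER} gives a second one:
\begin{equation}\label{I}
p_i(x)+p_j(y)=\alpha(t)+\beta(t)f'g'.
\end{equation}
Here $\alpha,\beta,\eta,\theta$ are real-analytic.

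\subsection{Exponential solutions}

\begin{lem}\label{lem exp}
There are no $\lambda,\mu\in\C\setminus\{0\}$ such that $(\partial-\lambda)(\partial-\mu)$ kills both $f'$ and $g'$.
\end{lem}

\begin{proof}
Otherwise $f$ and $g$ are exponential polynomials with frequencies in $\{0,\lambda,\mu\}$. The operator $D(D^2-(\lambda-\mu)^2)$ kills $f'g'$, including when $\lambda=\mu$, so it kills $p_i+p_j$ by \eqref{I}. The frequencies of $f^d$ and $g^d$ therefore lie in $\{0,\pm(\lambda-\mu)\}$.

The convex hull of the frequencies of $f^d$ is $d$ times that of $f$. Hence all the frequencies of $f$ and $g$ lie on the segment with endpoints $\pm(\lambda-\mu)/d$. If $\lambda=\mu$, this contradicts $f'\ne0$. If $\lambda\neq\mu$, the segment is shorter than $|\lambda-\mu|$, so it contains at most one of $\lambda$ and $\mu$. Then $f'$ and $g'$ are multiples of the same exponential, contradicting lemma \ref{lem L}.
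\end{proof}

\subsection{End of the proof}
Applying $D$ to \eqref{II} gives
$$f''\,(g+\eta g')=g''\,(f+\eta f').$$
If $f''$ vanished identically, then $g''\neq0$ as $L_{ij}\ne0$, and $\eta(t)=-f/f'$ would be a non-constant function of $x$ alone, which is absurd. The same applies to $g''$, so we may assume $f''g''\neq0$. Set
$$v_1=\frac f{f''},\qquad w_1=\frac{f'}{f''},\qquad v_2=\frac g{g''},\qquad w_2=\frac{g'}{g''},$$
and put $V=v_1(x)-v_2(y)$ and $W=w_1(x)-w_2(y)$. Then $W\neq0$ and
\begin{equation}\label{VW}
V+\eta(t)W=0.
\end{equation}
Differentiating $v_1/w_1=f/f'$, and likewise for $g$, we also get
\begin{equation}\label{ODE}
v_a'w_a-v_aw_a'=w_a^2-v_a,\qquad a=1,2.
\end{equation}

If $\eta$ is constant, then $v_1+\eta w_1=v_2+\eta w_2$ is a constant $c$. Both $f$ and $g$ then solve $ch''-\eta h'-h=0$. Zero is not a characteristic root of this equation, so lemma \ref{lem exp} is contradicted.

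We may thus assume $\eta'\neq0$. Write $S=\partial_x+\partial_y$ and $\sigma=-\eta''/\eta'$. Applying $\partial_x\partial_y$ to \eqref{VW} gives
\begin{equation}\label{SW}
SW=\sigma(t)W.
\end{equation}
Applying it again gives $\sigma''+\sigma\sigma'=0$, so that $\Lambda=2\sigma'+\sigma^2$ is constant. By \eqref{SW} we have $S^2W=\Lambda W$. Since $\partial_x\partial_yW=0$, this means $D^2W=\Lambda W$, and then $D^2V=\Lambda V$ by \eqref{VW}. Hence each of $v_1,w_1,v_2,w_2$ solves the equation $h'''=\Lambda h'$.

Suppose first that $\Lambda=\nu^2\neq0$. Then $v_1$ and $w_1$ are linear combinations of $1$ and $e^{\pm\nu x}$. Comparing the coefficients of $e^{\pm2\nu x}$ in \eqref{ODE} shows that $w_1$ is constant, and similarly for $w_2$. So $f'$ and $g'$ are exponentials with non-zero exponents, contradicting lemma \ref{lem exp}.

Therefore $\Lambda=0$, and the four functions are polynomials of degree at most $2$. The left-hand side of \eqref{ODE} has degree at most $2$, so $w_1$ and $w_2$ are affine, with slopes $c_1$ and $c_2$. By lemma \ref{lem exp}, the slopes are not both zero. Equation \eqref{SW} reads $c_1-c_2=\sigma(t)W$. Hence either $c_1=c_2$, or $W$ is a function of $t$ and $c_1=-c_2$.

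In both cases $c_1c_2\ne0$, and after translating $x$ and $y$ we have $w_1=c_1x$ and $w_2=c_2y$. We continue to write $t=x+y$. Equation \eqref{ODE} now gives $c_1\ne-1$ and
$$v_1=\frac{c_1^2}{c_1+1}\,x^2+v_1(0),\qquad (c_1-1)\,v_1(0)=0,$$
and similarly for $v_2$. In particular $DV\neq0$, so $W$ is not a function of $t$, by \eqref{VW}. We conclude that $c_1=c_2=:c$.

If $c=1$, then $f$ and $g$ are quadratic polynomials. By \eqref{I}, $D^3$ kills $p_i+p_j$. This is impossible, as $p_i$ has degree $2d-1\ge5$.

If $c\ne1$, then $f/f'=x/\mu$ and $g/g'=y/\mu$, with $\mu=1+1/c\notin\{0,1,2\}$. Thus $f$ and $g$ are multiples of $|x|^\mu$ and $|y|^\mu$, and $R$ is a function of $t$. Applying $D$ to \eqref{PER} gives $p_i'-p_j'=ERL_{ij}$, that is,
$$(d\mu-1)\big(K_1|x|^{d\mu-2}-K_2|y|^{d\mu-2}\big)=K(t)\,|xy|^{\mu-2}(y-x),$$
where $K_1$, $K_2$ and $K(t)$ are non-zero. In particular $d\mu\neq1$. Fix $t\ne0$, substitute $y=t-x$, and continue both sides analytically in $x$ towards $x=0$. The right-hand side behaves like a non-zero multiple of $x^{\mu-2}$. If $d\mu<2$, the left-hand side behaves like a non-zero multiple of $x^{d\mu-2}$, which forces $\mu=0$. If $d\mu>2$ it has a finite non-zero limit, and if $d\mu=2$ it is a non-zero constant; either case forces $\mu=2$. Both values of $\mu$ are excluded, and proposition \ref{prop fe} is proved. \qed

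\section{The Fermat and Dwork hypersurfaces}\label{sec Fermat}

The hypersurfaces $X_\psi$ are edge-transverse, since their equation restricts to $z_k^m+z_l^m$ on $\ell_{kl}$. We have $\gamma_a=m(z_a^m-\psi\pi)$. To prove theorem A, we assume that a Ricci-flat K\"ahler form on $X_\psi$ has a local potential $u\circ\Log$, and use the notation of section \ref{sec sep}.

\subsection{The Fermat hypersurface}
Let $\psi=0$, and suppose first that $\det u''$ vanishes identically. Then $A$ has rank at most one, and it is non-zero by \eqref{MA}. At each point we may write $A(y,y)=\pm(\sum\lambda_ay_a)^2$. By \eqref{four}, we have $(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)=0$ for distinct indices. As $m\ge4$, all the $\lambda_a$ but one are equal. On a smaller open set, we therefore have $A(y,y)=a\,y_j^2$ for a fixed index $j$.

The identity $u''A=0$ now says that the class of $e_j$ in $N_\R$ lies in the kernel of $u''$. Thus $\partial_{e_j}u$ is constant, so that $u''$ and $a$ are invariant under translation along $e_j$. But \eqref{MA} gives $a=C|\pi|^2/|z_j|^{2m}$, which is not invariant. This is a contradiction.

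We may therefore assume that $u''$ is invertible. Set $h_i=\exp\chi_i'$, so that $h_i'=b_ih_i$. By \eqref{Leg}, we can choose homogeneous coordinates such that $|z_i|^2=h_i(y_i)$. Equation \eqref{MAdiag} becomes
$$\sum_ib_ih_i^m=C\,\Big(\prod_ih_i\Big)\sum_i\prod_{j\ne i}b_j\neq0.$$
It holds on an open subset of $M_\R$, because $\Log$ is a submersion. This is \eqref{FE} with $d=m$, so it contradicts proposition \ref{prop fe}.

\subsection{The Dwork pencil}
Let $\psi\neq0$. We claim that the coefficients $a_b$ in \eqref{MAdiag} are all equal. By lemma \ref{lem rel}, it suffices to prove this for $a_b\in\cS$ such that
$$\sum_ba_b\big(z_b^m-\psi\pi(z)\big)\big(w_b^m-\bar\psi\pi(w)\big)\in\cS\,s_0^m.$$
Since $z_b^mw_b^m$ and $\pi(z)\pi(w)$ belong to $\cS\,s_0^m$, this amounts to
\begin{equation}\label{Dwork}
\psi\,\pi(z)\sum_ba_bw_b^m+\bar\psi\,\pi(w)\sum_ba_bz_b^m\in\cS\,s_0^m.
\end{equation}
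Take distinct $i,j,k,l$, and edge points with $(P_k,P_l)=(1,\zeta)$ and $(\bar Q_i,\bar Q_j)=(1,\xi)$, where $\zeta^m=\xi^m=-1$. Up to terms of positive valuation, the two sums in \eqref{Dwork} equal $a_i-a_j$ and $a_k-a_l$. By \eqref{weights}, we have
$$v(\pi(z))=m+2,\qquad v(\pi(w))=2m-2,\qquad v(s_0^m)=3m.$$
If $m\ge5$, the first of these numbers is strictly smaller than the other two, so $a_i=a_j$.

If $m=4$, then $\pi(z)$ and $\pi(w)$ have the same initial forms as $(\zeta/\xi)s_is_j$ and $(\xi/\zeta)s_ks_l$. Dividing \eqref{Dwork} by $s_0^2$ and using lemma \ref{lem val}, we get
$$\frac\zeta\xi\,\psi\,(a_i-a_j)\,\frac{s_is_j}{s_0^2}+\frac\xi\zeta\,\bar\psi\,(a_k-a_l)\,\frac{s_ks_l}{s_0^2}=0$$
in $\cS$. Taking $\zeta/\xi=1$ and then $\zeta/\xi=\sqrt{-1}$ again gives $a_i=a_j$. This proves the claim.

Returning to our potential, the common value of the $a_b$ is non-zero by \eqref{MAdiag}. Hence $A$ is non-degenerate, and so is $u''$. By \eqref{Leg} the functions $b_i(y_i)$ all coincide, so they are constant, and so are the $a_i$. Equation \eqref{MAdiag} now reads
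$$\sum_b|z_b^m-\psi\pi(z)|^2=C\,|\pi(z)|^2.$$
By real-analyticity it holds on all of $X_\psi$. At an edge point the right-hand side vanishes and the left-hand side does not. This completes the proof of theorem A. \qed

\begin{rem}
Theorem A is not a local obstruction on the curvature. The form $dd^c\sum_{a\ge1}|z_a/z_0|^{2m}$ is a toric K\"ahler form on $X_0\cap\T$, and it is flat, being pulled back from an affine hyperplane. Compactness of $X$ enters the proof by prescribing the volume form in \eqref{MA}.
\end{rem}

\subsection{Consequences}
Numerical approximations to the Ricci-flat metric are commonly assessed by the $L^1$-error of their volume form. For torus-invariant potentials, this error cannot be made arbitrarily small:

\begin{cor}\label{cor floor}
Let $X$ be as in theorem A or theorem B, and write $\omega=\omega_{\FS}+dd^c\varphi_{\CY}$. There exists $\varepsilon>0$ with the following property. If $\varphi\in\mathcal C^\infty(X)$ is constant on the fibers of $\Log$ and $\omega_\varphi=\omega_{\FS}+dd^c\varphi\ge0$, then
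$$\int_X\Big|\frac{\omega_\varphi^n}{\omega^n}-1\Big|\,\omega^n\ge\varepsilon.$$
\end{cor}

\begin{proof}
The form $\omega_{\FS}$ is toric and $\omega$ is nowhere toric. Hence there is a smooth vector field $Z$, compactly supported in $X\cap\T$ and tangent to the fibers of $\Log$, such that $Z\varphi_{\CY}$ is not identically zero.

Set $\rho=\omega_\varphi^n/\omega^n$ and $\phi=\varphi-\varphi_{\CY}$, and let $\Delta=\operatorname{tr}_\omega dd^c$. The inequality of arithmetic and geometric means gives
$$\Delta\phi\ge n(\rho^{1/n}-1)\ge-n(1-\rho)_+.$$
Both $\Delta\phi$ and $\rho-1$ have mean zero, so $\lVert\Delta\phi\rVert_{L^1}\le n\lVert\rho-1\rVert_{L^1}$. The gradient of the Green function of $\omega$ is uniformly integrable, so $\lVert d\phi\rVert_{L^1}\le C\lVert\Delta\phi\rVert_{L^1}$. As $Z\varphi=0$, we conclude that
$$0<\lVert Z\varphi_{\CY}\rVert_{L^1}=\lVert Z\phi\rVert_{L^1}\le C\,\lVert\rho-1\rVert_{L^1},$$
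with $C$ independent of $\varphi$.
\end{proof}

Finally, we compare with the non-archimedean situation. The hybrid space of a degenerating family consists of its complex fibers for $t\neq0$, together with its Berkovich analytification over $\C((t))$, placed at $t=0$.

\begin{cor}
Let $n\ge2$, and consider the family $\{z_0\cdots z_{n+1}+t\sum_az_a^m=0\}$ over $0<|t|<1/m$, polarized by $\mathcal O(m)$. In the associated hybrid space, the fiber at $t=0$ is the only one whose Calabi--Yau metric is the restriction of a toric metric on projective space.
\end{cor}

\begin{proof}
By \cite[thm.~B]{PS}, see also \cite{HJMM}, there is a toric plurisubharmonic metric on $\mathcal O(m)$ over $\C((t))$ whose restriction to the hypersurface has Monge--Amp\`ere measure equal to the Lebesgue measure on the essential skeleton. This is the assertion at $t=0$. For $t\neq0$, the fiber is $X_\psi$ with $\psi=-1/(mt)$, and theorem A applies.
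\end{proof}

\end{document}
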